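\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Jeong--Moon Lower Bounds on the
Information Rate of Intersymbol Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the bounds of Jeong and Moon on
$I(X;X+S+N)$, where $X$ is a uniform input symbol, $S$ is residual intersymbol
interference (ISI) and $N$ is Gaussian noise. The proof has two steps. First,
the gap between the input entropy and their ``mismatched'' mutual information is
identified as a cross-entropy, which is the mean of one convex function of
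$S+N$. Second, that function is interpolated at three points. The density of
$S+N$ is never computed. One chain of inequalities gives all the bounds, with or
without clusters and for finitely or infinitely many taps, and the quaternary
case reduces to the binary one. The chain also shows that the second of the two
original rate bounds is a consequence of the first.
\end{abstract}

\begin{IEEEkeywords}
Convexity, cross-entropy, decision feedback equalizer, information rate,
intersymbol interference, lower bounds.
\end{IEEEkeywords}

\section{Introduction}
The symmetric information rate (SIR) of an intersymbol interference (ISI)
channel is the rate it supports with independent, uniformly distributed input
symbols. No closed form is known for finite alphabets. One line of work
estimates the SIR by simulation. When the channel memory is long, it bounds the
SIR with the help of a simpler auxiliary channel \cite{Arnold}, whose parameters
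can then be optimized \cite{Sadeghi}.

A second line of work seeks bounds that need only a few numerical integrations
\cite{SOW,SL}. Shamai and Laroia \cite{SL} showed that the SIR is at least
$I(X;X+S+N)$, where $S$ is the precursor ISI and $N$ the Gaussian noise at the
output of the unbiased minimum mean-squared-error decision feedback equalizer
(MMSE-DFE). They conjectured that replacing $S+N$ by a Gaussian random variable
(RV) of equal variance gives a further lower bound. Carmon and Shamai \cite{CS}
disproved this at low signal-to-noise ratio, even for binary inputs, and gave
other bounds by estimation-theoretic methods.

Jeong and Moon \cite{JM} obtained provable bounds that are numerically close to
the conjectured one on several standard channels. For binary inputs, their main
result is that a ``mismatched'' mutual information $I'=\log2-F$ lies below
$I(X;X+S+N)$, and that $F$ has computable upper bounds $F_M^{u1}$, $F_M^{u2}$
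and a computable lower bound $F_M^l$. Here $M$ is the number of taps treated
exactly. Their proof uses the joint convexity of divergence, evaluates two
mismatched entropies against a Gaussian mixture, and then derives each of the
three bounds separately, once for $M=0$ and once for general $M$. The
preliminary version \cite{JM0} takes the same route, and we know of no other
proof of the whole result.

In this paper, the result is reduced to two lemmas of a few lines each. Reading
$F$ as a cross-entropy gives its formula and the inequality $I'\le I$ together.
Since $F$ is then the mean of a convex function, one three-point inequality gives
$F_M^l$ and $F_M^{u1}$ for every $M$. Finally, $F_M^{u1}\le F_M^{u2}$, so the
second upper bound needs no derivation from $F$ at all.

Neither lemma is new as a general inequality. The first is the
auxiliary-channel bound \cite[Eq.~(41)]{Arnold} in its backward-channel form
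\cite{Sadeghi}; see also \cite[Sec.~II]{Irukulapati}. The second is a case of the
bound of Ben-Tal and Hochman \cite{BH}, and our proof uses the same majorant as
\cite[Prop.~6.4]{KSW}. The separation of dominant taps, the use of a chord with
the Cauchy--Schwarz inequality, and the concavity behind $F_M^{u2}$ are all in
\cite{JM}. Our contribution is the reduction of the whole result to these two
lemmas, and the ordering of the two upper bounds. Both lemmas are proved in full.

Section~\ref{sec:ce} expresses the mismatched information as a cross-entropy.
Section~\ref{sec:F} bounds $F$ for binary and quaternary inputs.
Section~\ref{sec:isi} applies the bounds to ISI channels, and
Section~\ref{sec:end} concludes. The proofs are in the appendices.

\section{The Mismatched Information as a Cross-Entropy}\label{sec:ce}
Let
\[
Y=X+V,\qquad V=S+N,\qquad S=\sum_{k=1}^{L}d_kX_k ,
\]
where $L\le\infty$ and $\sum_k|d_k|<\infty$. The symbols $X,X_1,X_2,\dots$ are
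independent and uniform on a finite, zero-mean alphabet $\mathcal A$. The noise
$N$ is independent of them and is zero-mean Gaussian with variance
$\sigma_N^2>0$. Let $G$ be a zero-mean Gaussian RV, independent of $X$, with the
same variance $\sigma_V^2$ as $V$, and put $Z=X+G$. In the complex case $N$ and
$G$ are circularly symmetric.

Rescaling does not affect the information quantities, so we take $\E|X|^2=1$ and
write $R=1/\sigma_V^2$. Logarithms are natural, and $f_G$, $f_Z$ are the
densities of $G$, $Z$.

\begin{definition}[Mismatched mutual information \cite{JM}]
\[
I'(X;Y)\triangleq-\E\log f_Z(Y)+\E\log f_G(V).
\]
\end{definition}

Both expectations are finite, since the logarithms grow at most quadratically. A
receiver that took $V$ to be Gaussian would use the posterior
\[
q(x|y)\triangleq\frac{f_G(y-x)}{\sum_{x'\in\mathcal A}f_G(y-x')} .
\]
Let $F\triangleq-\E\log q(X|Y)$ be its cross-entropy on the true channel.

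\begin{lemma}\label{lem:ce}
For every alphabet $\mathcal A$,
\begin{equation}\label{eq:ce}
I'(X;Y)=\log|\mathcal A|-F\le I(X;Y).
\end{equation}
For real taps and $\mathcal A=\{\pm1\}$,
\begin{equation}\label{eq:loss}
F=\E\,\ell(V),\qquad \ell(v)\triangleq\log\bigl(1+e^{-2R(1+v)}\bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ce}.
\end{IEEEproof}

This covers Lemma~1 and Proposition~1 of \cite{JM}. Their notation is recovered
by writing $\rho=S$, $\tau=N/\sigma_N$ and $\phi=\sigma_N/\sigma_V$, so that
$2RV=2R\rho+2\phi\sqrt R\,\tau$. Their $\cosh$ form of $F$ follows on pairing
$\rho$ with $-\rho$ in the identity
\begin{equation}\label{eq:pair}
(1+ae^{z})(1+ae^{-z})=1+2a\cosh z+a^2 .
\end{equation}

\section{Bounding $F$ by Convexity}\label{sec:F}

\subsection{A Three-Point Inequality}
The function $\ell$ is convex, because
\begin{equation}\label{eq:second}
\ell''(v)=R^2/\cosh^2\bigl(R(1+v)\bigr)>0 .
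\end{equation}
We therefore need only a bound on the mean of a convex function.

\begin{lemma}\label{lem:three}
Let $g:\mathbb R\to\mathbb R$ be convex. Let $\mu$ be an RV with $\E\mu=0$,
$\E\mu^2=\sigma^2$ and $|\mu|\le m$. Put $p=\sigma/m\in[0,1]$, with $p=0$ if
$m=0$. Then
\begin{equation}\label{eq:three}
g(0)\le\E g(\mu)\le(1-p)\,g(0)+p\,\frac{g(m)+g(-m)}{2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

\subsection{Simple and Cluster Bounds for Binary Inputs}
Let the taps be real and $\mathcal A=\{\pm1\}$. Fix a finite $M$ with
$0\le M\le L$, and label the taps so that the $M$ to be treated exactly come
first. Split $V=U+\mu$ into the independent parts
\[
U=N+\sum_{k\le M}d_kX_k,\qquad \mu=\sum_{k>M}d_kX_k .
\]
Then $\mu$ has mean zero and variance $\sigma^2=\sum_{k>M}d_k^2$. Let $m$ be
$\sum_{k>M}|d_k|$ or any upper bound on this sum, and let $p$ be as in
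Lemma~\ref{lem:three}. Put $A=e^{-2R(1+U)}$, $c=\cosh(2Rm)$ and
\[
\Phi(\alpha)\triangleq\tfrac12\,\E\log\bigl(1+2\alpha A+A^2\bigr),
\qquad\alpha\ge1 .
\]
Each value of $\Phi$ is an average of $2^M$ one-dimensional Gaussian integrals.
The three bounds are
\begin{align*}
F_M^{l}&\triangleq\Phi(1),\\
F_M^{u1}&\triangleq(1-p)\,\Phi(1)+p\,\Phi(c),\\
F_M^{u2}&\triangleq\Phi(1-p+pc).
\end{align*}

\begin{theorem}\label{thm:main}
For every such $M$,
\begin{equation}\label{eq:main}
F_M^l\le F\le F_M^{u1}\le F_M^{u2}.
\end{equation}
Hence, by Lemma~\ref{lem:ce},
\[
I(X;Y)\ge\log2-F_M^{u1}\ge\log2-F_M^{u2}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

These are the bounds of \cite[Sec.~III-B]{JM}, where $\sigma$ and $m$ are called
$\sigma_\mu$ and $|\mu|_{\max}$. On their $n$th cluster,
$\sum_{k\le M}d_kX_k=\lambda_n$ and
$A=e^{-2R\lambda_n}e^{-2\phi\sqrt R\tau-2R}$. The average of their lines $T_n$
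is the chord of $\theta\mapsto\Phi(\cosh2R\theta)$ over $[0,m]$, whose value at
$\sigma$ is $F_M^{u1}$. Their coefficient $s_M\sigma_\mu+1$ equals $1-p+pc$.
Their lower bound is $\Phi(1)=\E\,\ell(U)$ with the terms for $\pm\lambda_n$
combined by (\ref{eq:pair}). Their simple bounds are the case $M=0$.

\subsection{Complex Channels with Quaternary Inputs}
Now let the taps be complex and $\mathcal A=\{(\pm1\pm j)/\sqrt2\}$. Mark with a
tilde the quantities of the binary model that has the same $\sigma_N^2$ and the
real taps
\[
\re d_1,\ -\im d_1,\ \re d_2,\ -\im d_2,\ \dots .
\]
This model has the same $R$.

\begin{corollary}\label{cor:qpsk}
We have $I(X;Y)\ge\log4-F$ and
\[
2\tilde F_{2M}^{l}\le F=2\tilde F\le2\tilde F_{2M}^{u1}\le2\tilde F_{2M}^{u2}.
\]
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:qpsk}.
\end{IEEEproof}

These are the bounds of \cite[Sec.~III-C]{JM}, with
$\tilde\sigma=\sigma_\mu$ and
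\[
\tilde m=\sqrt2\,|\re\mu|_{\max}=\sum_{k>M}\bigl(|\re d_k|+|\im d_k|\bigr).
\]
The lower bound as printed in the arXiv version is one quarter of
$2\tilde F^l_{2M}$, so it follows as well.\footnote{That section also remarks
that $|\re\mu|_{\max}=|\mu|_{\max}/\sqrt2$. This is true when every tap is real or
purely imaginary, as in the example of \cite{JM}, but in general the bounds must
be evaluated with $|\re\mu|_{\max}$ itself. For $L=1$, $M=0$, $d_1=e^{j\pi/4}/2$
and $\sigma_N\to0$, we have $R\to4$ and, in the limit,
$F\ge\frac12\ell(-1/\sqrt2)>0.04$. The substitution would give the upper bound
$\ell(\frac12)+\ell(-\frac12)<0.02$.}

\section{Application to ISI Channels}\label{sec:isi}

\subsection{The SIR Bound}
Consider a finite-ISI channel with additive white Gaussian noise and independent
uniform inputs. Let $Y$ be the output of the unbiased MMSE-DFE with ideal
feedback. It has the form of Section~\ref{sec:ce}, with geometrically decaying
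precursor taps $d_k$. Shamai and Laroia \cite{SL} proved that
$\mathrm{SIR}\ge I(X;Y)$; see also \cite[Sec.~I]{CS}. We quote this fact, as
\cite{JM} does, and use it only here. With Theorem~\ref{thm:main} and
Corollary~\ref{cor:qpsk} it gives
\[
\mathrm{SIR}\ge\log2-F_M^{u1}
\quad\text{and}\quad
\mathrm{SIR}\ge\log4-2\tilde F_{2M}^{u1}
\]
for binary and quaternary inputs, respectively. The MMSE-DFE has $L=\infty$ in
general. This needs no limiting argument, since no proof enumerates the values
of $\mu$.

\subsection{Two Further Consequences}
The plots in \cite{JM} show the bounds on $F$ approaching each other as $M$
grows. The proof above gives a rate. By (\ref{eq:second}), $\ell''\le R^2$, so
$g(t)=\E\,\ell(U+t)$ satisfies $g(m)+g(-m)-2g(0)\le R^2m^2$. The outer terms of
(\ref{eq:three}) are $F_M^l$ and $F_M^{u1}$, and therefore
\[
F_M^{u1}-F_M^l\le\tfrac12R^2\sigma m .
\]
With $m=\sum_{k>M}|d_k|$, this decays geometrically in $M$ for the MMSE-DFE of
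any fixed finite-ISI channel.

The argument also covers larger real alphabets. From the definition of $q$, we
have $F=\E\,\ell_{\mathcal A}(V)$ with
\[
\ell_{\mathcal A}(v)=\frac1{|\mathcal A|}\sum_{x\in\mathcal A}
\log\sum_{x'\in\mathcal A}e^{-R(x-x')\left(v+\frac{x-x'}2\right)} .
\]
The logarithm of a sum of exponentials of affine functions is convex. Hence
(\ref{eq:three}) bounds $F$ on both sides, with
$g(t)=\E\,\ell_{\mathcal A}(U+t)$ and
$m=\max_{x\in\mathcal A}|x|\sum_{k>M}|d_k|$.

\section{Conclusion}\label{sec:end}
The Jeong--Moon bounds follow from two facts: a cross-entropy is at least the
conditional entropy, and the cross-entropy loss of a Gaussian receiver is convex
in the noise. Their upper bound $F_M^{u1}$ is the mean loss when the small taps
are replaced by an RV with the three values $0$ and $\pm m$. The bound
$F_M^{u2}$ is never smaller, so it is enough to compute $F_M^{u1}$.

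\appendices
\section{Proof of Lemma~\ref{lem:ce}}\label{app:ce}
Since $f_Z(y)=|\mathcal A|^{-1}\sum_xf_G(y-x)$, we have
$f_G(V)/f_Z(Y)=|\mathcal A|\,q(X|Y)$. Taking expected logarithms gives the
equality in (\ref{eq:ce}). Let $P(x|y)>0$ be the true posterior. By
$\log u\le u-1$,
\[
H(X|Y)-F=\E\log\frac{q(X|Y)}{P(X|Y)}\le\E\sum_xq(x|Y)-1=0 .
\]
As $I(X;Y)=\log|\mathcal A|-H(X|Y)$, this is the inequality in (\ref{eq:ce}).

For $\mathcal A=\{\pm1\}$, we have $1/q(x|y)=1+e^{-2Rxy}$ and $XY=1+XV$. The RV
$V$ is symmetric and independent of $X$, so $XV$ has the law of $V$. This gives
(\ref{eq:loss}).

\section{Proofs of Lemma~\ref{lem:three} and Theorem~\ref{thm:main}}
\label{app:bounds}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:three}]
The left inequality is Jensen's. For the right one, assume $m>0$, since otherwise
$\mu=0$. Let $g(0)+bt+\kappa|t|$ be the function that agrees with $g$ at
$t=-m,0,m$. By convexity it lies above $g$ on $[-m,m]$, and
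\[
\kappa=\frac{g(m)+g(-m)-2g(0)}{2m}\ge0 .
\]
Since $\E\mu=0$ and $\E|\mu|\le\sigma$, we get $\E g(\mu)\le g(0)+\kappa\sigma$,
which is the right side of (\ref{eq:three}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
The function $g(t)=\E\,\ell(U+t)$ is finite, since $\ell$ grows at most linearly,
and convex by (\ref{eq:second}). By (\ref{eq:loss}) and independence,
$F=\E g(\mu)$. By (\ref{eq:pair}),
\[
\tfrac12\bigl[g(t)+g(-t)\bigr]=\Phi(\cosh2Rt).
\]
Using this at $t=0$ and $t=m$ turns (\ref{eq:three}) into
$F_M^l\le F\le F_M^{u1}$. Finally, $\Phi$ is concave because the logarithm is, so
$F_M^{u1}\le F_M^{u2}$.
\end{IEEEproof}

\section{Proof of Corollary~\ref{cor:qpsk}}\label{app:qpsk}
Both $f_G$ and $\mathcal A$ are products over the real and imaginary coordinates,
and hence so is $q$. Scaling each coordinate by $\sqrt2$ makes its input $\pm1$
and gives its component of $G$ the variance $\sigma_V^2$. The binary computation
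in Appendix~\ref{app:ce} therefore yields
\[
F=\E\,\ell(\sqrt2\re V)+\E\,\ell(\sqrt2\im V).
\]
The two terms are equal, because $jV$ has the law of $V$. Write
$X_k=(\epsilon_k+j\epsilon_k')/\sqrt2$ with independent uniform signs. Then
\[
\sqrt2\re V=\sum_k(\epsilon_k\re d_k-\epsilon_k'\im d_k)+\sqrt2\re N ,
\]
which has the law of $\tilde V$. Thus $F=2\tilde F$, and Lemma~\ref{lem:ce} and
Theorem~\ref{thm:main} give the claims.

\end{document}
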